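\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Imag}{Im}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Squares in recurrence sequences]{A short proof of Voutier's bounds on the
number of squares in recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Voutier proved that a large family of binary recurrence sequences with $y_{0}=1$
contain at most two distinct squares, apart from two explicit subfamilies for
which his bound is three. We give a short, self-contained proof of this theorem
that needs no machine computation. We also lower the bound from three to two for
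part of the first subfamily.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

How many terms of a binary recurrence sequence can be squares? For sequences
attached to Pell equations, this is a question about integer points on quartic
curves $X^{2}-dY^{4}=c$. Even the equation $X^{2}-2Y^{4}=-1$, solved by Ljunggren
\cite{L1} in 1942, has prompted a long search for easier treatments (see
\cite{ST,Ben}, and \cite{Wal} for an account of recent work of Lin and Luo).
Sharp results for $c=-1$ were obtained with the hypergeometric method by Chen and
Voutier \cite{CV} and by Akhtari \cite{Akh}, while Stoll, Walsh and Yuan
\cite{SWY} treated a family in which $-c$ is a power of $4$.

Voutier \cite{V1} allowed $-c$ to be any positive square, for sequences having $1$
as a term. His proof is long. It draws on earlier explicit estimates for
hypergeometric polynomials, on theorems from \cite{Akh} and \cite{L2}, and on
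several computer calculations, including the solution of $59$ quartic equations.
The papers \cite{V2,V3} apply the same machinery to other sequences, and we know
of no other proof. The proof given here starts from first principles and can be
checked by hand.

\subsection{Notation}

Throughout, $a$ and $n$ are positive integers for which $d=a^{2}+n^{2}$ is not a
square. Thus $\alpha=a+\sqrt{d}$ has norm $N_{\alpha}=-n^{2}$. We fix a unit
$\varepsilon=(t+u\sqrt{d})/2$ of the ring of integers of $\bbQ(\sqrt{d})$, where
$t$ and $u$ are positive integers, and write
$N_{\varepsilon}=(t^{2}-du^{2})/4=\pm 1$. For $k \in \bbZ$, the rational numbers
$x_{k}$ and $y_{k}$ are given by
\begin{equation}
\label{eq:defn}
x_{k}+y_{k}\sqrt{d}=\alpha\varepsilon^{2k}.
\end{equation}
So $y_{0}=1$ and $x_{k}^{2}+n^{2}=dy_{k}^{2}$. In the notation of \cite{V1}, this
is exactly the case where $b=1$ and $-N_{\alpha}$ is a positive square.

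\subsection{A conjecture}

The expected answer is part of \cite[Conjecture~1.2]{V1}.

\begin{conjecture}[Voutier]
\label{conj}
The set $\{ y_{k} : k \in \bbZ \}$ contains at most two squares.
\end{conjecture}

\subsection{Results}

Our main purpose is to prove the following, which is \cite[Theorem~1.4]{V1}.

\begin{theorem}[Voutier]
\label{thm:main}
Call $(a,d,t,u)$ \emph{exceptional} if $t^{2}-du^{2}=-4$, one of $y_{1}$ and
$y_{-1}$ is a square, and either

{\rm (a)} $u=1$, $N_{\alpha} \equiv 12 \pmod{16}$ and $\gcd(a^{2},d) \in \{1,4\}$, or

{\rm (b)} $u=2$, $N_{\alpha}$ is odd and $\gcd(a^{2},d)=1$.

\noindent
The set $\{ y_{k} : k \in \bbZ \}$ contains at most three squares if $(a,d,t,u)$
is exceptional, and at most two squares if it is not.
\end{theorem}

A separate congruence argument gives a small improvement.

\begin{theorem}
\label{thm:odd}
Conjecture~$\ref{conj}$ is true when $t$ is odd. In particular, it is true in
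case~{\rm (a)} when $\gcd(a^{2},d)=1$.
\end{theorem}

In case~(a) with $\gcd(a^{2},d)=4$, replacing $(a,d,t,1)$ by $(a/2,d/4,t,2)$ leaves
every $y_{k}$ unchanged and leads to case~(b). So Conjecture~\ref{conj} is reduced
to case~(b), which we do not settle.

\subsection{Our method of proof}

We keep the overall plan of \cite{V1}, which goes back to Thue, Siegel \cite{Sie}
and Evertse \cite{Eve}. Each square in the sequence gives a fourth power in
$\bbZ[i]$, and Pad\'{e} approximants built from a smaller square are used to
exclude a larger one. The approximants are the classical ones, normalised as in
\cite[Section~4]{Akh}. Three changes account for the saving.

First, we choose the degree of the approximant so that its remainder dominates the
error coming from the larger square. The integer we construct is then automatically
non-zero. One inequality thus replaces the gap principle and the four main cases of
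\cite[Section~4]{V1}. A lower bound for the remainder is already used in
\cite[Subsection~4.3]{V1}, where it serves to treat the vanishing case.

Second, we exhibit an explicit common divisor of the coefficients of the
approximants. Removing common factors is an idea of Chudnovsky \cite{Chu}, and is
usually made explicit through estimates for primes together with computation. Our
divisor is a simple quotient of products, in the spirit of Chebyshev, and Legendre's
formula suffices to verify it. We have not met it elsewhere.

Third, each square $y_{k}$ comes with a primitive Pythagorean triple (compare
\cite[Section~2]{V2}). This triple gives at once the fourth power, a lower bound for
$|x_{k}|$, and the conditions (a) and (b). No small values of $d$ or $n$ need to be
set aside.

\subsection{Structure of this article}

Section~\ref{sect:dio} proves an approximation lemma which makes no reference to
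the sequences, and Section~\ref{sect:seq} contains three elementary lemmas about
the sequences. Section~\ref{sect:prop} gives a criterion for a square $y_{k}$ to be
the largest one. We deduce the theorems in Section~\ref{sect:proofs} and end with
some examples in Section~\ref{sect:egs}.

\section{Diophantine Approximation via Hypergeometric Functions}
\label{sect:dio}

\subsection{Construction of approximations}

Put $\nu=1/4$. For integers $0 \leq j \leq r$, let
\begin{equation}
\label{eq:c}
c_{r,j}=\binom{r+\nu}{j}\binom{r-\nu}{r-j}
=\frac{1}{4^{r}r!}\binom{r}{j}\prod_{r-j<h \leq r}(4h+1)\prod_{j<h \leq r}(4h-1),
\end{equation}
and let $c_{r,j}=0$ for all other $j$. For real $\theta$, define
\[
F_{r}(\theta)=\sum_{j=0}^{r}c_{r,j}e^{i(2j-r-\nu)\theta}
\quad \text{and} \quad
R_{r}(\theta)=(-1)^{r+1}\Imag F_{r}(\theta).
\]
The numbers \eqref{eq:c} are positive, so Vandermonde's identity gives
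\begin{equation}
\label{eq:F-UB}
|F_{r}(\theta)| \leq \sum_{j=0}^{r}c_{r,j}=\binom{2r}{r}.
\end{equation}
We also put
\[
\lambda_{h}=\frac{2(h^{2}-\nu^{2})}{h(2h+1)}=1-\frac{1+1/(8h)}{2h+1}
\quad \text{and} \quad
\kappa_{r}=\lambda_{1}\cdots\lambda_{r},
\]
empty products being $1$. Note that $5/8=\lambda_{1} \leq \lambda_{h}<1$ for all
$h \geq 1$.

\begin{lemma}
\label{lem:rem}
For $r \geq 0$ and $0 \leq \theta \leq \pi/2$, we have
\[
\kappa_{r}\sin^{2r+1}\theta \leq 4R_{r}(\theta) \leq \kappa_{r}\theta^{2r+1}.
\]
\end{lemma}

\begin{proof}
For $r=0$, this says that $\sin\theta \leq 4\sin(\theta/4) \leq \theta$. For
$r \geq 1$, \eqref{eq:c} gives
\[
(r^{2}-\nu^{2})c_{r-1,j-1}=j(j-\nu)c_{r,j}, \qquad
(r^{2}-\nu^{2})c_{r-1,j}=(r-j)(r-j+\nu)c_{r,j}.
\]
The difference of the right-hand sides is $r(2j-r-\nu)c_{r,j}$. Comparing
coefficients, we obtain
\[
rF_{r}'(\theta)=i(r^{2}-\nu^{2})(e^{i\theta}-e^{-i\theta})F_{r-1}(\theta)
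=-2(r^{2}-\nu^{2})F_{r-1}(\theta)\sin\theta,
\]
a form of a classical differentiation formula for Legendre functions. As $F_{r}(0)$
is real,
\[
R_{r}(\theta)=(2r+1)\lambda_{r}\int_{0}^{\theta}R_{r-1}(\varphi)\sin\varphi \, d\varphi.
\]
Both bounds now follow by induction, since
$\sin\varphi\cos\varphi \leq \sin\varphi \leq \varphi$.
\end{proof}

\subsection{A common divisor}

Let $f_{1},f_{2},f_{3},\ldots$ be the increasing sequence $1,3,4,5,7,8,9,\ldots$ of
the positive integers not congruent to $2$ modulo $4$, and put
\[
g_{r}=\frac{f_{1}\cdots f_{r}}{r!}.
\]
Since $f_{h+3}=f_{h}+4$, we have $|3f_{h}-4h| \leq 1$ for all $h$. Hence
$f_{h}/h \geq 5/4$ for $h \geq 4$, and this is also true for $h=2,3$. As
$\lambda_{1}^{-3}=(8/5)^{3}>(5/4)^{4}$, it follows that
\begin{equation}
\label{eq:g-LB}
\frac{g_{r}^{4}}{\kappa_{r}^{3}}
=\prod_{h=1}^{r}\left( \frac{f_{h}}{h} \right)^{4}\lambda_{h}^{-3}
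\geq \left( \frac{5}{4} \right)^{4r}
\qquad (r \geq 0).
\end{equation}

\begin{lemma}
\label{lem:div}
Let $\eta=x+im$, where $x,m \in \bbZ$ and $4 \mid m$, and put
$A_{r}=\sum_{j=0}^{r}c_{r,j}\eta^{j}\overline{\eta}^{\,r-j}$. Then
$A_{r}/g_{r} \in \bbZ[i]$ for all $r \geq 0$.
\end{lemma}

\begin{proof}
We must show that $r!A_{r}$ is a Gaussian integer divisible by $f_{1}\cdots f_{r}$.

(i) \emph{The prime $2$.} The number $A_{r}$ is the coefficient of $T^{r}$ in the
power series
\[
(1+\eta T)^{r+\nu}(1+\overline{\eta}T)^{r-\nu}
=\sum_{j \geq 0}\binom{r+\nu}{j}(2imT)^{j}(1+\overline{\eta}T)^{2r-j},
\]
where we have used $1+\eta T=(1+\overline{\eta}T)+2imT$. Therefore
\[
\frac{r!A_{r}}{2^{r}}
=\sum_{j=0}^{r}\frac{(2r-j)!}{2^{r-j}\,j!\,(r-j)!}
\left( \frac{im}{4} \right)^{j}\overline{\eta}^{\,r-j}\prod_{r-j<h \leq r}(4h+1).
\]
The first factor in the summand is the integer
$\binom{2r-j}{j}\prod_{h=1}^{r-j}(2h-1)$, so $r!A_{r} \in 2^{r}\bbZ[i]$. The even
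numbers among $f_{1},\ldots,f_{r}$ have product
$4^{\lfloor r/3 \rfloor}\lfloor r/3 \rfloor!$, in which the exponent of $2$ is at
most $3\lfloor r/3 \rfloor \leq r$.

(ii) \emph{Odd primes.} It is enough to prove that the odd part of
$f_{1}\cdots f_{r}$ divides each of the integers $4^{r}r!\,c_{r,j}$. Let $M>1$ be a
power of an odd prime. Suppose that $M$ divides exactly $s$ of the numbers
$f_{1},\ldots,f_{r}$ and exactly $s'$ of the $r$ factors $4h \pm 1$ in
\eqref{eq:c}. By Legendre's formula applied to $\binom{r}{j}$, we need only show
that
\begin{equation}
\label{eq:count}
s \leq s'+\left\lfloor \frac{r}{M} \right\rfloor
-\left\lfloor \frac{j}{M} \right\rfloor-\left\lfloor \frac{r-j}{M} \right\rfloor.
\end{equation}
The two products in \eqref{eq:c} run over $j$ and $r-j$ consecutive values of $h$,
so $s' \geq \lfloor j/M \rfloor+\lfloor (r-j)/M \rfloor$. This proves
\eqref{eq:count} when $sM \leq r$.

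Now let $sM>r$. Since $M$ is odd, the multiples of $M$ in the sequence $(f_{h})$ are
$Mf_{1},Mf_{2},\ldots$. Hence $Mf_{s} \leq f_{r}$, and so $(4s-1)M \leq 4r+1$.
Arrange the numbers $M,3M,\ldots,(4s-1)M$ in $s$ pairs, each with sum $4sM$. Every
pair has the form $\{ 4h+1,4h'-1 \}$ with $h,h' \leq r$ and $h+h'=sM>r$. So $h>r-j$
or $h'>j$, which means that the pair contains one of the factors in \eqref{eq:c}.
Thus $s' \geq s$, and \eqref{eq:count} holds again.
\end{proof}

\subsection{The approximation lemma}

\begin{lemma}
\label{lem:approx}
Let $x$ and $m$ be positive integers with $4 \mid m$ and $x \geq \sqrt{2}\,m^{3}$,
and put $\theta=\arctan(m/x)$. If $w$ is a non-zero Gaussian integer such that
$w^{4}=|w|^{4}e^{i(\theta+\psi)}$ with $0<|\psi|<\theta$, then
\[
|w|^{4}\sin\theta\,\sin|\psi|>4.
\]
\end{lemma}

\begin{proof}
Put $\eta=x+im$, $\sigma=\sin\theta=m/|\eta|$ and $\delta=\sin(|\psi|/4)$. Our
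hypotheses give $m^{4}\sigma^{2}<1/2$ and $\theta<1/16$. In particular,
$\varphi \leq 1.01\sin\varphi$ for $0 \leq \varphi \leq \theta$. We write $F_{r}$ and
$R_{r}$ for $F_{r}(\theta)$ and $R_{r}(\theta)$.

We have $R_{0}=\sin(\theta/4)>\delta>0$, and $R_{r} \to 0$ by Lemma~\ref{lem:rem}.
So there is an $r \geq 0$ with
\begin{equation}
\label{eq:choice}
\binom{2r+2}{r+1}^{-1}R_{r+1} \leq \delta<\binom{2r}{r}^{-1}R_{r}.
\end{equation}
After multiplying $w$ by a power of $i$, we may assume that
$w=|w|e^{i(\theta+\psi)/4}$. Since $A_{r}=|\eta|^{r}e^{i\theta/4}F_{r}$, we then have
\[
A_{r}\overline{w}=|\eta|^{r}|w|F_{r}e^{-i\psi/4}.
\]
If this number were real, then \eqref{eq:F-UB} would give
$R_{r}=|F_{r}|\delta \leq \binom{2r}{r}\delta$, contrary to \eqref{eq:choice}. So
$|\Imag(A_{r}\overline{w})| \geq g_{r}$, by Lemma~\ref{lem:div}. On the other hand,
\[
\left| \Imag \left( F_{r}e^{-i\psi/4} \right) \right|
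\leq R_{r}+\binom{2r}{r}\delta<2R_{r}.
\]
With the upper bound in Lemma~\ref{lem:rem}, this yields
\begin{equation}
\label{eq:w-LB}
g_{r}<2|\eta|^{r}|w|R_{r}
\leq \frac{1.01^{2r+1}}{2}\,\kappa_{r}m^{r}\sigma^{r+1}|w|.
\end{equation}

Next we use the left-hand inequality in \eqref{eq:choice} and the lower bound in
Lemma~\ref{lem:rem}. As $\kappa_{r+1} \geq 5\kappa_{r}/8$ and
$\binom{2r+2}{r+1}=2\binom{2r+1}{r} \leq 2 \cdot 4^{r}$, they give
\begin{equation}
\label{eq:psi-LB}
1.01\sin|\psi| \geq |\psi| \geq 4\delta
\geq \frac{5\kappa_{r}\sigma^{2r+3}}{16 \cdot 4^{r}}.
\end{equation}
Combining \eqref{eq:psi-LB} with the fourth power of \eqref{eq:w-LB}, we obtain
\[
|w|^{4}\sigma\sin|\psi|
>\frac{5}{1.01^{5}} \cdot \frac{g_{r}^{4}}{\kappa_{r}^{3}}
\cdot \left( 4 \cdot 1.01^{8}m^{4}\sigma^{2} \right)^{-r}.
\]
Here $4 \cdot 1.01^{8}m^{4}\sigma^{2}<2.2<(5/4)^{4}$. So, by \eqref{eq:g-LB}, the
right-hand side is at least $5/1.01^{5}>4$.
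\end{proof}

\section{Lemmas about $(x_{k})$ and $(y_{k})$}
\label{sect:seq}

\subsection{Representation lemma}

Write $\varepsilon^{k}=(t_{k}+u_{k}\sqrt{d})/2$ for $k \in \bbZ$. Both $(t_{k})$ and
$(u_{k})$ satisfy $v_{k+1}=tv_{k}-N_{\varepsilon}v_{k-1}$, so they consist of
integers, and $(t_{-k},u_{-k})=N_{\varepsilon}^{k}(t_{k},-u_{k})$. Since
$2y_{k}=t_{2k}+au_{2k} \in \bbZ$, any $y_{k}$ that is a rational square is the square
of an integer. Put
\[
p_{k}=\frac{t_{k}+au_{k}}{2}, \qquad
p_{k}'=\frac{t_{k}-au_{k}}{2}, \qquad
q_{k}=\frac{nu_{k}}{2}.
\]
By \eqref{eq:defn}, $4x_{k}=a(t_{k}^{2}+du_{k}^{2})+2dt_{k}u_{k}$ and
$4y_{k}=t_{k}^{2}+du_{k}^{2}+2at_{k}u_{k}$. Using $d=a^{2}+n^{2}$ and
$t_{k}^{2}-du_{k}^{2}=4N_{\varepsilon}^{k}$, we find that
\begin{gather}
\label{eq:pp}
p_{k}p_{k}'-q_{k}^{2}=N_{\varepsilon}^{k}, \\
\label{eq:pyth}
y_{k}=p_{k}^{2}+q_{k}^{2}, \qquad y_{-k}=p_{k}'^{\,2}+q_{k}^{2}, \\
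\label{eq:rep}
(a+in)(p_{k}-iq_{k})^{2}=x_{k}+iN_{\varepsilon}^{k}n.
\end{gather}
For the last identity, note that $2(p_{k}-iq_{k})=t_{k}+(a-in)u_{k}$. The first two
show that $y_{k}>0$.

\begin{lemma}
\label{lem:rep}
Suppose that $y_{k}$ is a square. Then $p_{k}$, $p_{k}'$ and $q_{k}$ are integers,
$\gcd(p_{k},q_{k})=1$, and one of $p_{k}$ and $q_{k}$ is divisible by $4$. Moreover,
there is a $w_{k} \in \bbZ[i]$ such that
\[
(a+in)w_{k}^{4}=\pm \left( x_{k}+iN_{\varepsilon}^{k}n \right).
\]
\end{lemma}

\begin{proof}
The integers $2p_{k}$ and $2q_{k}$ are both even, because the sum of their squares
is $4y_{k}$. So $p_{k}$, $q_{k}$ and $p_{k}'=p_{k}-au_{k}$ are integers, and
$\gcd(p_{k},q_{k})=1$ by \eqref{eq:pp}. Thus $(p_{k},q_{k},\sqrt{y_{k}})$ is a
primitive Pythagorean triple, possibly with a zero entry. By the classical
description of such triples, its even entry is divisible by $4$, and $p_{k}-iq_{k}$
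is a unit times a square $w_{k}^{2}$ in $\bbZ[i]$. Now apply \eqref{eq:rep}.
\end{proof}

\subsection{A lower bound for $|x_{k}|$}

\begin{lemma}
\label{lem:x-LB}
If $y_{k}>1$ is a square, then $|x_{k}| \geq \sqrt{2}\,nq_{k}^{2}$.
\end{lemma}

\begin{proof}
We drop the subscript $k$. As $p$ and $q$ are coprime and $y>1$, we have $pq \neq 0$.
Multiplying \eqref{eq:rep} by $(p+iq)^{2}$ and taking imaginary parts gives
$ny^{2}=2pqx \pm n(p^{2}-q^{2})$. From $\sqrt{y} \geq |q|+1$ we get
$p^{2}-1 \geq 2|q|$, so $p^{2}(p^{2}-1) \geq q^{2}$, that is, $p^{4} \geq y$. Hence
\[
\frac{2|pqx|}{n} \geq y^{2}-y \geq y^{2}-p^{4}=q^{2}(2p^{2}+q^{2})
\geq 2\sqrt{2}\,|p||q|^{3}. \qedhere
\]
\end{proof}

\subsection{The exceptional cases}

Call a positive integer $m$ \emph{admissible} if $4 \mid m$ and $n \mid am$.

\begin{lemma}
\label{lem:m}
Suppose that $y_{k}>1$ is a square and that there is no admissible $m \leq |q_{k}|$.
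Then $k=\pm 1$ and $(a,d,t,u)$ is exceptional.
\end{lemma}

\begin{proof}
Here $p_{k}q_{k} \neq 0$, so $|q_{k}|$ is a leg of a Pythagorean triangle and
$|q_{k}| \geq 3$. If $4 \mid q_{k}$, then $p_{k}$ and $p_{k}'$ are odd by
\eqref{eq:pp}, so $aq_{k}/n=(p_{k}-p_{k}')/2$ is an integer and $|q_{k}|$ is
admissible. Hence, by Lemma~\ref{lem:rep}, $4 \mid p_{k}$ and $q_{k}$ is odd.
Reducing \eqref{eq:pp} modulo $4$, we see that $N_{\varepsilon}=-1$ and that $k$ is
odd.

Let $G=\gcd(au_{k},nu_{k})=|u_{k}|\gcd(a,n)$. This divides both $2q_{k}$ and
$du_{k}^{2}=t_{k}^{2}+4$, so it is divisible by neither $4$ nor $3$. If $G$ had a
prime factor $P \geq 5$, then $m=4|q_{k}|/P<|q_{k}|$ would be admissible, as
$am/n=2a|u_{k}|/P$. Therefore $G \leq 2$.

If $|k| \geq 3$, then the recurrence gives $2 \geq |u_{k}| \geq u_{3}=(t^{2}+1)u$.
This forces $t=u=1$, $d=5$ and $|q_{k}| \leq n \leq 2$, which is false. So $k=\pm 1$,
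and we have shown that
\[
u\gcd(a,n) \leq 2 \quad \text{and} \quad nu=2|q_{k}| \equiv 2 \pmod{4}.
\]
Since $\gcd(a^{2},d)=\gcd(a,n)^{2}$ and $N_{\alpha}=-n^{2}$, condition~(a) of
Theorem~\ref{thm:main} holds if $u=1$, and condition~(b) holds if $u=2$.
\end{proof}

\section{Proposition~\ref{prop:largest} and its proof}
\label{sect:prop}

\begin{proposition}
\label{prop:largest}
Let $m$ be admissible. If $y_{k}$ is a square and $|x_{k}| \geq \sqrt{2}\,nm^{2}$,
then no square in the sequence is larger than $y_{k}$.
\end{proposition}

\begin{proof}
Suppose that $y_{\ell}>y_{k}$ is a square. For $j=k,\ell$, write
$|x_{j}|+in=\sqrt{d}\,y_{j}e^{i\theta_{j}}$ with $0<\theta_{j} \leq \pi/2$. Then
$\sin\theta_{j}=n/(\sqrt{d}\,y_{j})$, so $\theta_{\ell}<\theta_{k}$.

By Lemma~\ref{lem:rep}, $(a+in)w_{j}^{4}=\pm\sqrt{d}\,y_{j}e^{\pm i\theta_{j}}$, and
hence
\[
\left( w_{k}\overline{w_{\ell}} \right)^{4}
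=\pm y_{k}y_{\ell}\,e^{i(\pm\theta_{k}\pm\theta_{\ell})}
\]
for some choice of the three signs. We can change the first sign by multiplying
$w_{k}\overline{w_{\ell}}$ by $1+i$, since $(1+i)^{4}=-4$, and the sign of the
exponent by taking the complex conjugate. So there is a non-zero $w \in \bbZ[i]$ with
\[
w^{4}=|w|^{4}e^{i(\theta_{k}\pm\theta_{\ell})}
\quad \text{and} \quad |w|^{4} \leq 4y_{k}y_{\ell}.
\]

As $m$ is admissible, $(m/n)(a+in) \in \bbZ[i]$. So \eqref{eq:rep} shows that
$x=m|x_{k}|/n$ is an integer. Also $x \geq \sqrt{2}\,m^{3}$ and
$\arctan(m/x)=\theta_{k}$. Lemma~\ref{lem:approx}, with $\psi=\pm\theta_{\ell}$, now
gives the contradiction
\[
4<|w|^{4}\sin\theta_{k}\,\sin\theta_{\ell} \leq \frac{4n^{2}}{d}<4. \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:odd}}
\label{sect:proofs}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Suppose that $y_{\ell}>y_{k}>1$ are both squares. If there were an admissible
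$m \leq |q_{k}|$, then Lemma~\ref{lem:x-LB} would give
$|x_{k}| \geq \sqrt{2}\,nm^{2}$, contradicting Proposition~\ref{prop:largest}. So, by
Lemma~\ref{lem:m}, $k=\pm 1$ and $(a,d,t,u)$ is exceptional.

All terms of the sequence are positive, so any three distinct squares include such a
pair. This proves the theorem when $(a,d,t,u)$ is not exceptional.

If there were four distinct squares, then the middle two would have to be $y_{1}$
and $y_{-1}$. But \eqref{eq:pp} and \eqref{eq:pyth} give
\[
y_{1}y_{-1}=(p_{1}p_{1}'-q_{1}^{2})^{2}+q_{1}^{2}(p_{1}+p_{1}')^{2}=1+(tq_{1})^{2}.
\]
By Lemma~\ref{lem:rep}, $tq_{1}$ is a positive integer, so this product is not a
square. Hence there are never more than three distinct squares.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:odd}$]
We use Cohn's argument for the Fibonacci numbers \cite{Coh}. Let $t$ be odd. It
suffices to show that $y_{k}$ and $y_{\ell}$ cannot both be squares when $\ell-k$ is
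positive and even. Suppose that they are, and choose $j \in \{1,2,4,8,\ldots\}$ so
that $\ell-k$ is an odd multiple of $2j$.

From $t_{2h}=t_{h}^{2} \pm 2$ and induction, the positive integer
$t_{2j}=\varepsilon^{2j}+\varepsilon^{-2j}$ is congruent to $3$ modulo $4$. So it has
a prime factor $P \equiv 3 \pmod{4}$. By \eqref{eq:defn},
$y_{h+2j}+y_{h}=t_{2j}y_{h+j}$, and so $2y_{h+2j} \equiv -2y_{h} \pmod{P}$ for all
$h$. Therefore $P$ divides $y_{k}+y_{\ell}$. This is a sum of two squares, so $P$
divides $y_{k}=p_{k}^{2}+q_{k}^{2}$. For the same reason, $P$ divides both $p_{k}$ and
$q_{k}$, contrary to Lemma~\ref{lem:rep}.

In case~(a), $n$ is even. If also $\gcd(a^{2},d)=1$, then $a$ is odd, and hence so are
$d=t^{2}+4$ and $t$.
\end{proof}

\section{Examples}
\label{sect:egs}

\subsection{An example for Proposition~\ref{prop:largest}}

For $(a,d,t,u)=(1,2,2,2)$, the pairs $(x_{k},y_{k})$ with $k \geq 0$ are all the
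positive solutions of $X^{2}-2Y^{2}=-1$. They begin $(1,1)$, $(7,5)$, $(41,29)$,
$(239,169)$. Here $m=4$ is admissible and $239>16\sqrt{2}$, so there is no square
after $169$. This recovers Ljunggren's theorem \cite{L1} that $(1,1)$ and $(239,13)$
are the only positive solutions of $X^{2}-2Y^{4}=-1$.

\subsection{Examples for Theorem~\ref{thm:main}}

The quadruple $(1,17,8,2)$ is not exceptional and has $(x_{-1},y_{-1})=(-103,25)$, so
the bound two is attained. With $m=n=4$, the hypothesis of
Proposition~\ref{prop:largest} reads $103 \geq 64\sqrt{2}=90.5\ldots$. This example
shows why we need $g_{r}$. Without it, our proof of Lemma~\ref{lem:approx} would
require about $2$ in place of $\sqrt{2}$, and $103<128$.

The quadruple $(1,10,6,2)$ has $(x_{1},y_{1})=(79,25)$ and falls under case~(b). The
least admissible $m$ is $12$, so Proposition~\ref{prop:largest} does not apply to
$y_{1}$.

\subsection{An example for Theorem~\ref{thm:odd}}

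The quadruple $(61,9805,99,1)$ has $n=78$ and $y_{1}=80^{2}+39^{2}=89^{2}$, and falls
under case~(a). Theorem~\ref{thm:main} leaves room for a third square, but
Theorem~\ref{thm:odd} shows that $1$ and $89^{2}$ are the only ones.

\begin{thebibliography}{99}

\bibitem{Akh}
S. Akhtari,
\emph{The Diophantine equation $aX^{4}-bY^{2}=1$},
J. Reine Angew. Math. {\bf 630} (2009), 33--57.

\bibitem{Ben}
M. A. Bennett,
\emph{Irrationality via the hypergeometric method},
in Diophantine Analysis and Related Fields, AIP Conf. Proc. {\bf 976} (2008).

\bibitem{CV}
Chen Jian Hua, P. M. Voutier,
\emph{Complete solution of the diophantine equation $X^{2}+1=dY^{4}$ and a related
family of quartic Thue equations},
J. Number Theory {\bf 62} (1997), 71--99.

\bibitem{Chu}
G. V. Chudnovsky,
\emph{On the method of Thue--Siegel},
Ann. of Math. (2) {\bf 117} (1983), 325--382.

\bibitem{Coh}
J. H. E. Cohn,
\emph{On square Fibonacci numbers},
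J. London Math. Soc. {\bf 39} (1964), 537--540.

\bibitem{Eve}
J.-H. Evertse,
\emph{On the representation of integers by binary cubic forms of positive discriminant},
Invent. Math. {\bf 73} (1983), 117--138.

\bibitem{L1}
W. Ljunggren,
\emph{Zur Theorie der Gleichung $x^{2}+1=Dy^{4}$},
Avh. Norske Vid. Akad. Oslo I (1942), no.~5.

\bibitem{L2}
W. Ljunggren,
\emph{On the Diophantine equation $Ax^{4}-By^{2}=C$ ($C=1,4$)},
Math. Scand. {\bf 21} (1967), 149--158.

\bibitem{Sie}
C. L. Siegel,
\emph{Die Gleichung $ax^{n}-by^{n}=c$},
Math. Ann. {\bf 114} (1937), 57--68.

\bibitem{ST}
R. Steiner, N. Tzanakis,
\emph{Simplifying the solution of Ljunggren's equation $X^{2}+1=2Y^{4}$},
J. Number Theory {\bf 37} (1991), 123--132.

\bibitem{SWY}
M. Stoll, P. G. Walsh, P. Yuan,
\emph{On the Diophantine equation $X^{2}-(2^{2m}+1)Y^{4}=-2^{2m}$},
Acta Arith. {\bf 139} (2009), 57--63.

\bibitem{V1}
P. M. Voutier,
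\emph{Bounds on the number of squares in recurrence sequences},
J. Number Theory {\bf 265} (2024), 291--343.

\bibitem{V2}
P. M. Voutier,
\emph{Sharp bounds on the number of squares in recurrence sequences and solutions of
$X^{2}-(a^{2}+b)Y^{4}=-b$},
\url{https://arxiv.org/abs/1807.04116}.

\bibitem{V3}
P. M. Voutier,
\emph{Bounds on the number of squares in recurrence sequences: $y_{0}=b^{2}$ (I)},
\url{https://arxiv.org/abs/2502.14875}.

\bibitem{Wal}
P. G. Walsh,
\emph{On an elementary method for solving $Ax^{4}-By^{2}=1$},
\url{https://arxiv.org/abs/2603.05809}.

\end{thebibliography}
\end{document}
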